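\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\begin{document}
\title{On the Lipschitz continuity of Lyapunov exponents of random walks in random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the simple random walk on $\Z^d$, $d\ge2$, in an i.i.d.\ potential with values in $[0,\infty]$, we prove that the annealed Lyapunov exponent is continuous in the law of the potential, and that the quenched exponent is continuous wherever the sites of finite potential are supercritical. No moment condition and no lower bound on the potential are needed. In fact the squares of the exponents are locally Lipschitz for a metric of weak convergence, even at the zero potential, and this order of regularity is optimal.
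\end{abstract}

\section{Introduction}
Let $(S_n)$ be the simple random walk on $\Z^d$, $d\ge2$, with law $P_x$ and expectation $E_x$ when $S_0=x$, and let $H(y)=\inf\{n\ge0:S_n=y\}$. Under $\PP$, the potentials $V(z)$, $z\in\Z^d$, are i.i.d.\ with values in $[0,\infty]$ and law $F$. We write $F(t)=F([0,t])$ for $t<\infty$. The set $\D$ of all laws on $[0,\infty]$ is compact for weak convergence, denoted by $\stackrel{w}{\to}$. With $p_c$ the critical parameter of site percolation, we put $\D_c=\{F\in\D:F([0,\infty))>p_c\}$.

If the walk is killed with probability $1-e^{-V(z)}$ at each visit to $z$, it survives from $x$ to $y$ with probability
\[
e(x,y)=E_x\Big[\exp\Big(-\sum_{n<H(y)}V(S_n)\Big);\,H(y)<\infty\Big].
\]
The quenched and annealed costs are $a(x,y)=-\ln e(x,y)$ and $b(x,y)=-\ln\EE\,e(x,y)$. Both satisfy the triangle inequality. We write $|\cdot|$ and $\|\cdot\|$ for the $\ell_1$ and $\ell_\infty$ norms.

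\medskip\noindent\textbf{Theorem A} (Zerner \cite{Z}). If $F\ne\delta_0$ has finite mean, there is a norm $\alpha_F$ on $\R^d$ such that $a(0,nx)/n\to\alpha_F(x)$ a.s.\ and in $L^1$, for all $x\in\Z^d$. If $F\ge G$, then $\alpha_F\le\alpha_G$.

\medskip
Mourrat \cite{M} constructed the quenched exponent whenever the sites of finite potential percolate. For $F\in\D_c$ we shall work with
\begin{equation}\label{defalpha}
\alpha_F=\lim_{N\to\infty}\alpha_{F_{\wedge N}},\qquad F_{\wedge N}=\text{the law of }\min(V(0),N).
\end{equation}
Proposition \ref{ident} shows that this is the limit of $a(0,nx)/n$ on the infinite cluster of $\{V<\infty\}$, so that it is the exponent of Zerner and Mourrat.

\medskip\noindent\textbf{Theorem B} (Flury \cite{F}). If $F\ne\delta_0,\delta_\infty$, there is a norm $\beta_F$ on $\R^d$ such that $b(0,nx)/n\to\beta_F(x)$ for all $x\in\Z^d$. If $F\ge G$, then $\beta_F\le\beta_G$. Moreover, for $x\neq0$,
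\begin{equation}\label{betabounds}
-\ln\int e^{-t}dF(t)\le\frac{b(0,x)}{|x|}\le\ln 2d-\ln\int e^{-t}dF(t).
\end{equation}
The proof is by subadditivity and allows infinite potentials. We set $\alpha_{\delta_0}=\beta_{\delta_0}=0$, and $\beta_{\delta_\infty}(x)=\infty$ for $x\ne0$.

\medskip
The exponents are analogues of the time constant of first passage percolation. The time constant is continuous in the law of the passage times, by Cox and Kesten \cite{CK} and, when infinite times are allowed, by Garet, Marchand, Procaccia and Th\'eret \cite{GMPT}. Its Lipschitz continuity in the percolation parameter is due to Cerf and Dembin \cite{CD} and to Can, Nakajima and Nguyen \cite{CNN}.

For Lyapunov exponents, Le \cite{L} proved continuity for finite potentials. In the quenched case she assumes domination by an integrable law. In dimension two she assumes in both cases that the potentials are bounded away from zero, and she expects this to be unnecessary. Kubota proved strict monotonicity in the law \cite{K1}, and continuity for the walk on a supercritical cluster \cite{K0}. In \cite{K2} he obtained Lipschitz-type bounds along the family $r\delta_0+(1-r)\delta_1$, for $r$ away from $1$, and left the annealed Lipschitz bound open for $d\le2$ and small $r$.

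We treat general laws in every dimension $d\ge2$. For $\nu>0$, the distance
\[
\Delta_\nu(F,G)=\int_0^\infty e^{-\nu t}\,|F(t)-G(t)|\,dt
\]
metrizes weak convergence on $\D$. We use the compact convex classes
\[
\D(p,M)=\{F:F(M)\ge p\},\qquad \D(\varepsilon)=\Big\{F:\int e^{-t}dF(t)\ge\varepsilon\Big\}.
\]

\begin{theorem}\label{thmq}
Let $d\ge2$, $p>p_c$ and $M<\infty$. There are $C,\nu>0$ such that, for all $F,G\in\D(p,M)$ and $x\in\R^d$,
\[
|\alpha_F(x)^2-\alpha_G(x)^2|\le C|x|^2\Delta_\nu(F,G).
\]
In particular $\alpha_{F_n}(x)\to\alpha_F(x)$ whenever $F_n\stackrel{w}{\to}F\in\D_c$.
\end{theorem}

\begin{theorem}\label{thma}
Let $d\ge2$ and $\varepsilon>0$. There is $C$ such that, for all $F,G\in\D(\varepsilon)$ and $x\in\R^d$,
\[
|\beta_F(x)^2-\beta_G(x)^2|\le C|x|^2\Delta_1(F,G).
\]
Moreover $\beta_{F_n}(x)\to\beta_F(x)$ whenever $F_n\stackrel{w}{\to}F\in\D$.
\end{theorem}

The next two theorems show how sharp these bounds are. For $F\ne\delta_0$ define
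\[
m(F)=\int(1-e^{-t})\,dF(t),\quad
\gamma(F)=\begin{cases}1&\text{if }d\ge3,\\ 1+\ln\frac1{m(F)}&\text{if }d=2,\end{cases}\quad
\psi(F)=\int\min\Big(t,\frac1{\gamma(F)}\Big)dF(t),
\]
and put $\psi(\delta_0)=0$. Note that
\begin{equation}\label{mgp}
\gamma\ge1,\qquad m\gamma\le1,\qquad m/\gamma\le\psi\le2m .
\end{equation}
From now on, $\lambda$ stands either for $\alpha$ on a class $\D(p,M)$ with $p>p_c$, or for $\beta$ on a class $\D(\varepsilon)$. The constants depend only on $d$ and on the class.

\begin{theorem}\label{thmlow}
If $F\ge G$ belong to the class and $G\ne\delta_0$, then for all $x\in\R^d$,
\[
\lambda_G(x)^2-\lambda_F(x)^2\ge c\,\gamma(G)^{-2}\,|x|^2\Delta_1(F,G).
\]
\end{theorem}

\begin{theorem}\label{thmsize}
For all $F$ in the class and all $x\in\R^d$,
\[
c\sqrt{\psi(F)}\,|x|\le\lambda_F(x)\le C\sqrt{\psi(F)}\,|x|.
\]
\end{theorem}

\begin{remark}
The exponents themselves are thus locally Lipschitz away from $\delta_0$ and $\frac12$-H\"older at $\delta_0$, and neither order can be improved. For ordered laws, Theorems \ref{thma} and \ref{thmlow} match up to a constant when $d\ge3$, and away from $\delta_0$ when $d=2$. The same holds for Theorems \ref{thmq} and \ref{thmlow} on laws supported by a fixed bounded interval. Theorem \ref{thma} gives the bound left open in \cite{K2} for $d=2$.
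\end{remark}

\begin{remark}
Sharp asymptotics for the potential $sV$ as $s\to0$ are known when $V$ is integrable \cite{KMZ} or $d\ge3$ \cite{MM}. Theorem \ref{thmsize} gives only the order, but uniformly in the law. For instance, hard obstacles of small density $\eta$ in the plane give exponents of order $\sqrt{\eta/\ln(1/\eta)}$.
\end{remark}

\begin{remark}
Theorems \ref{thmq} and \ref{thma} fail for $d=1$. There $\alpha_F(1)\ge\int t\,dF(t)$, so $\alpha$ is discontinuous along $(1-\eta)\delta_0+\eta\delta_{1/\eta}$ as $\eta\to0$. For $F=\frac12\delta_s+\frac12\delta_\infty$ one has $\beta_F(1)\ge\ln2+\sqrt{2s}$, with equality at $s=0$, so $\beta^2$ is not Lipschitz.
\end{remark}

\begin{remark}
We leave two questions open. We do not determine the best $\nu$ in Theorem \ref{thmq}. We also do not decide whether $\alpha_F\to\infty$ as $F$ approaches a law with $F([0,\infty))=p_c$, which lies outside the domain $\D_c$.
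\end{remark}

We prove the theorems by differentiating the cost along the segment from $F$ to $G$. The derivative is a sum of one-site influences. Changes of small potentials are controlled by the time the conditioned walk needs to reach its target. Changes of large potentials, in the quenched case, are controlled by the cost of going around a site. Russo's formula is combined with lattice animals in this way in \cite{K2} and \cite{CNN}, and our bypass radius is modelled on the effective radius of \cite{CNN}. The main new points are a bypass estimate for sums over paths that needs no bound on the potential (Lemma \ref{bypass}), a planar Green function estimate that also holds under the annealed measure (Lemma \ref{green}), and bounds that keep the right order as $F\to\delta_0$.

We end with the estimate on crossing times. Fix $y\neq0$, write $Z=e(0,y)$, and let $\hat P$, $\hat E$ refer to the killed walk from $0$ conditioned to reach $y$. We consider two settings, both with $F\ne\delta_0$.
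\begin{itemize}
\item[(An)] $F\in\D(\varepsilon)$. We put $\av X=\EE[ZX]/\EE Z$ and $f=b(0,y)$.
\item[(Qu)] The sites carry i.i.d.\ variables that determine $V(z)$ and a label, open or closed. A site is open with probability $p>p_c$, and $V\le M$ at open sites. Let $\cC$ be the infinite open cluster and $A=\{0,y\in\cC\}$. We put $\av X=\EE[X\mid A]$ and $f=\av{a(0,y)}$. By the FKG inequality, $\PP(A)\ge\PP(0\in\cC)^2>0$.
\end{itemize}

\begin{theorem}\label{thmtime}
In both settings, with $C$ depending only on $d$ and on $\varepsilon$, or on $d,p,M$,
\[
\frac{|y|^2}{2f}\le\av{\hat EH(y)}\le C\,\frac{f+1}{\psi(F)} .
\]
\end{theorem}

Linear bounds on the crossing time for a fixed law go back to Sznitman \cite{S}, Kosygina and Mountford \cite{KM}, and Ioffe and Velenik \cite{IV}. Le \cite{L} made the annealed constant explicit for $d\ge3$.

Below, $B(z,r)=\{u\in\Z^d:\|u-z\|\le r\}$, diameters refer to $\|\cdot\|$, and paths are nearest-neighbour paths. The weight of a path $(\pi_0,\dots,\pi_n)$ is $(2d)^{-n}\prod_{i<n}e^{-V(\pi_i)}$. Unnumbered constants $c,C$ may change from line to line. Unless stated otherwise they depend neither on $y$ nor on the particular law.

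\section{Proof of Theorem \ref{thmtime}}
We abbreviate $m(F),\gamma(F),\psi(F)$ to $m,\gamma,\psi$. Let $\ell_z$ be the number of visits to $z$ before $H(y)$, and put
\[
q_z=\hat P(\ell_z\ge1),\qquad j_z=\hat E\min(\ell_z,\gamma),\qquad \tau_z=\hat E\ell_z .
\]
Let $R,J,T$ be the respective sums over $z$. Then $1\le R\le J\le T=\hat EH(y)$. The site $y$ contributes nothing and is omitted from all sums.

As in \cite{Z,K2}, we isolate the dependence on one site. Let $Z_z(t)$ be the value of $Z$ when $V(z)$ is replaced by $t\in[0,\infty]$, and define $q_z(t)$ and $\tau_z(t)$ likewise. Cutting paths at their visits to $z$ gives
\begin{equation}\label{one1}
Z_z(t)=Z_z(\infty)+w_ze^{-t}g_z(t),\qquad g_z(t)=\frac1{1-s_ze^{-t}} .
\end{equation}
Here $s_z<1$ is the weight of the excursions from $z$ that avoid $y$, and $w_z$ is the weight of the paths with $\ell_z=1$, both computed with $V(z)=0$. Given $\ell_z\ge1$, the variable $\ell_z$ is geometric with mean $g_z(t)$. Hence
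\begin{equation}\label{one2}
q_z(t)=\frac{w_ze^{-t}g_z(t)}{Z_z(t)},\qquad \tau_z(t)=q_z(t)g_z(t)=-\frac{d}{dt}\ln Z_z(t),
\end{equation}
and $q_z(t)$, $g_z(t)$, $\tau_z(t)$ are non-increasing in $t$. We write $g_z=g_z(V(z))$ and $\Gamma_z=g_z(0)$. A geometric variable is at least half its mean with probability at least $\frac12$, so
\begin{equation}\label{geom}
j_z\ge\tfrac14q_z\min(g_z,\gamma).
\end{equation}

The first lemma is a form of the greedy lattice animal bound; compare \cite{S,CNN}.

\begin{lemma}\label{animal}
In setting {\rm(Qu)}, let $r\ge1$ be an integer, and let $Y_z\in\{0,1\}$ depend only on the sites of $B(z,r)$ and satisfy $\EE Y_z\le\delta$. Then $\av{\sum_zq_zY_z}\le Cr^d\delta^{1/(2d)}\av R$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is smaller than a constant depending on $d$. Put $L=\lfloor\delta^{-1/(2d)}\rfloor$, $n=(2r+1)^d$ and $Y(\Lambda)=\sum_{z\in\Lambda}Y_z$. Tile $\Z^d$ by cubes of side $L$. A $k$-block is a connected union of $k$ cubes that contains $0$; there are at most $C^k$ of them. Going around a spanning tree shows that a finite connected set $\Lambda\ni0$ lies in a $k$-block with $k\le k_0(1+|\Lambda|/L)$, where $k_0=k_0(d)$.

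Within each of the $n$ residue classes modulo $2r+1$, the $Y_z$ are independent. Let $e^s=\delta^{-1/2}$. By H\"older's inequality, a $k$-block $\mathbf B$ satisfies $\EE e^{sY(\mathbf B)/n}\le(1+\delta^{1/2})^{kL^d}\le e^k$. Therefore $\EE(Y(\mathbf B)-nk/2)_+\le n(e\delta^{1/4})^k$, and
\[
\Xi=\sum_{k\le2k_0}\ \sum_{k\text{-blocks}}Y(\mathbf B)+\sum_{k>2k_0}\ \sum_{k\text{-blocks}}(Y(\mathbf B)-nk/2)_+
\]
has mean at most $Cn\delta^{1/4}$. If the block containing $\Lambda$ has $k>2k_0$, then $k/2\le k_0|\Lambda|/L$. So in all cases $Y(\Lambda)\le nk_0|\Lambda|/L+\Xi$. Take $\Lambda=\{S_i:i<H(y)\}$ and average. Since $R\ge1$, $\PP(A)\ge c$ and $d\ge2$, the term $\Xi$ is absorbed.
\end{proof}

\begin{lemma}\label{green}
In both settings there is $C_1\ge1$ such that $X_z:=q_z\Gamma_z^2\one_{\{\Gamma_z>C_1\gamma\}}$ satisfies $\av{\sum_zX_z}\le\frac12\av R$.
\end{lemma}

\begin{proof}
For $d\ge3$, $\Gamma_z$ is bounded by the Green function of the free walk. Let $d=2$, put $\kappa(u)=1-e^{-V(u)}$, and let $k_z$ be the least $r\ge1$ such that $\sum_{u\in B(z,r)\setminus\{z\}}\kappa(u)\ge1$. Since $\EE e^{-\kappa(u)}\le e^{-m/2}$, for $r\ge2$ we have
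\begin{equation}\label{ktail}
\PP(k_z=r)\le e\cdot e^{-(m/2)\,4r(r-1)}\le e^{1-mr^2}.
\end{equation}

\emph{Step 1.} Whatever the value of $V(z)$ and the starting point, the killed walk visits any $v\in B(z,k_z)$ at most $C\ln(1+k_z)$ times on average. In particular $\Gamma_z\le C\ln(1+k_z)$.

To see this, redefine $\kappa(z)=0$, lower the potential to $\ln(1+\kappa)$, and kill the walk outside a large box. Let $h(u)$ be the mean number of visits to $v$ from $u$, divided by $1+\kappa(v)\le2$. Then $h$ is maximal at $v$, and $(1+\kappa(u))h(u)-\frac14\sum_{u'\sim u}h(u')=\one_{\{u=v\}}$ in the box. Multiplying by $h$ and summing gives
\[
h(v)=\frac14\sum_{\text{edges}}(\nabla h)^2+\sum_u\kappa(u)h(u)^2 .
\]
The effective resistance in $\Z^2$ between two sites of $B(z,k_z)$ is at most $C\ln(1+k_z)$. So for $u\in B(z,k_z)$,
\[
h(v)^2\le2h(u)^2+C\ln(1+k_z)\sum_{\text{edges}}(\nabla h)^2 .
\]
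Average this over $u$ with weights proportional to $\kappa(u)$, whose sum is at least $1$. We get $h(v)^2\le C\ln(1+k_z)h(v)$. It remains to let the box increase to $\Z^2$.

\emph{Step 2.} For $r\ge2$,
\begin{equation}\label{clearing}
\Av{\sum_zq_z\one_{\{k_z=r\}}}\le Ce^{Cr-mr^2/4}\av R .
\end{equation}
In setting (Qu) this follows from \eqref{ktail} and Lemma \ref{animal}. In setting (An), let $B=B(z,r)$, and let $Z_B$ be the part of $Z$ due to paths that visit $B$ before $H(y)$. Cutting at the first and the last such visit gives
\[
Z_B=\sum_{u,v\in B\setminus\{y\}}I(u)\,\mathcal G(u,v)\,O(v).
\]
Here $\mathcal G(u,v)$ is $e^{-V(v)}$ times the weight of all paths from $u$ to $v$ that avoid $y$, and $I,O$ depend only on the potential outside $B$. The event $\{k_z=r\}$ depends only on the potential in $B$, and on it $\mathcal G\le C\ln(1+r)$ by Step 1. On the other hand, $u$ and $v$ are joined in $B\setminus\{y\}$ by a self-avoiding path of at most $4r+2$ steps. So the mean of $\mathcal G(u,v)$ over the potential in $B$ is at least $(\varepsilon/4)^{4r+3}$. Thus
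\[
\EE[Zq_z;k_z=r]\le\EE[Z_B;k_z=r]\le C\ln(1+r)\,(4/\varepsilon)^{4r+3}\,\PP(k_z=r)\,\EE Z_B .
\]
Since $\sum_zZ_{B(z,r)}\le(2r+1)^2ZR$, we obtain \eqref{clearing}.

\emph{Step 3.} By Steps 1 and 2, for a large enough constant $C'$ the sites with $k_z\ge C'/m$ contribute at most
\[
C\sum_{r\ge C'}\ln^2(1+r)\,e^{Cr-C'r/4}\,\av R\le\tfrac12\av R
\]
to $\av{\sum_zq_z\Gamma_z^2}$. The other sites satisfy $\Gamma_z\le C\ln(1+C'/m)\le C_1\gamma$.
\end{proof}

The next lemma adapts the entropy argument of \cite[Lemma 3]{Z} to local times.

\begin{lemma}\label{entropy}
In both settings, $\av J\le C(f+1)/\psi$.
\end{lemma}

\begin{proof}
Let $\Phi(0)=0$ and $\Phi(k)=-\ln\EE e^{-kV(0)}$ for $k\ge1$. Then
\[
\Phi(k)\ge\EE[1-e^{-kV(0)}]\ge\tfrac12\EE\min(kV(0),1)\ge\tfrac12\psi\min(k,\gamma).
\]
Put $W=E_0[\exp\sum_z(\Phi(\ell_z)-\ell_zV(z));H(y)<\infty]$, so that $\EE W\le1$. Jensen's inequality gives $\frac12\psi J\le\ln(W/Z)$. In setting (An), $\av{\ln(W/Z)}\le\ln\av{W/Z}\le f$. In setting (Qu), $\av{\ln(W/Z)}\le f-\ln\PP(A)$.
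\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmtime}.}
By \eqref{geom}, $\tau_z=q_zg_z\le4C_1j_z+X_z$. Lemmas \ref{green} and \ref{entropy} give the upper bound.

For the lower bound, choose $\zeta\in\{-1,1\}^d$ with $\zeta\cdot y=|y|$. For $\eta>0$, the process $\exp(\eta\,\zeta\cdot S_n-n\ln\cosh\eta)$ is a martingale. Hence $\hat E\exp(\eta|y|-\eta^2H(y)/2)\le1/Z$. Jensen's inequality gives $\eta|y|\le f+\eta^2\av T/2$ in both settings, and we take $\eta=2f/|y|$.\qed

\medskip
We shall use these estimates in the following form. In setting (Qu), let $A_z^+$ and $A_z^-$ be the events that $A$ holds when $z$ is declared open and closed respectively. They do not depend on the site $z$, and $A_z^-\subset A\subset A_z^+$.

\begin{lemma}\label{influence}
In settings {\rm(An)} and {\rm(Qu)} respectively,
\begin{equation}\label{infup}
\sum_z\frac{\EE[w_z\Gamma_z^2]}{\EE Z}\le C\,\frac{f+1}{\psi},\qquad
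\sum_z\EE[\tau_z(0);A_z^+]\le C\,\frac{f+1}{\psi}.
\end{equation}
In both settings,
\begin{equation}\label{inflow}
\Av{\sum_z\frac{q_z}{\Gamma_z}}\ge\frac{c\,|y|^2}{\gamma^2f}.
\end{equation}
\end{lemma}

\begin{proof}
Call $z$ low if $e^{V(z)}-1\le C_2m$ and, in setting (Qu), $z$ is open. For $C_2$ large this has probability at least $c$. Indeed, in (An) we have $\PP(e^{-V(z)}\ge\varepsilon/2)\ge\varepsilon/2$ and $\PP(1-e^{-V(z)}>4m/\varepsilon)\le\varepsilon/4$. In (Qu), $z$ is open with probability $p$, and $\PP(1-e^{-V(z)}>2m/p)\le p/2$.

If $z$ is low, then $e^{V(z)}/g_z=e^{V(z)}-s_z\le C_2m+1/\Gamma_z$. By \eqref{one2},
\[
w_z\Gamma_z^2\le Zq_z\Gamma_z(1+C_2m\Gamma_z),\qquad \Gamma_z\le g_z(1+C_2m\Gamma_z).
\]
When $\Gamma_z\le C_1\gamma$, we have $m\Gamma_z\le C_1$ by \eqref{mgp}, and so $\Gamma_z\le C\min(g_z,\gamma)$. With \eqref{geom}, this shows that in all cases
\[
w_z\Gamma_z^2\le CZ\,(j_z+X_z)\qquad\text{if $z$ is low.}
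\]
Also $\tau_z(0)=w_z\Gamma_z^2/Z_z(0)\le w_z\Gamma_z^2/Z$, and $A_z^+$ coincides with $A$ when $z$ is open. The quantities $w_z\Gamma_z^2$ and $\tau_z(0)\one_{A_z^+}$ are independent of the event that $z$ is low. Hence both sums in \eqref{infup} are at most $C\av{J+\sum_zX_z}$, and Lemmas \ref{green} and \ref{entropy} apply.

Finally, $\tau_z\le q_z\Gamma_z\le C_1^2\gamma^2q_z/\Gamma_z+X_z$, and $\av{\sum_zX_z}\le\frac12\av T$. So \eqref{inflow} follows from the lower bound in Theorem \ref{thmtime}.
\end{proof}

\section{Continuity of Lyapunov exponents}
Given $F$ and $G$, we write $F_\theta=(1-\theta)F+\theta G$ for $\theta\in[0,1]$. We begin with the annealed cost.

\begin{proposition}\label{dera}
Let $F,G\in\D(\varepsilon)\setminus\{\delta_0\}$, and let $f(\theta)$ be the cost $b(0,y)$ under $F_\theta$. Then, with $\nu=1$,
\begin{equation}\label{derup}
|f'(\theta)|\le C\Delta_\nu(F,G)\,\frac{f(\theta)+1}{\psi(F_\theta)} .
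\end{equation}
If $F\ge G$, then also
\begin{equation}\label{derlow}
f'(\theta)\ge\Delta_1(F,G)\Big(\frac{c\,|y|^2}{\gamma(F_\theta)^2f(\theta)}-C\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\EE Z=E_0[\prod_{z:\ell_z\ge1}\int e^{-t\ell_z}dF_\theta(t);H(y)<\infty]$. The factors are affine in $\theta$ and bounded away from $1$. So the derivative of the product is bounded uniformly over paths, and we may differentiate under $E_0$. Since $-Z_z'(t)=w_ze^{-t}g_z(t)^2$, an integration by parts gives
\[
f'(\theta)=\int_0^\infty(F(t)-G(t))\,e^{-t}\sum_z\frac{\EE[w_zg_z(t)^2]}{\EE Z}\,dt .
\]
Now $Zq_z/\Gamma_z\le w_z\le w_zg_z(t)^2\le w_z\Gamma_z^2$, and Lemma \ref{influence} applies.
\end{proof}

The quenched case needs some facts on site percolation with parameter in $(p_c,1]$. Let $D$ be the graph distance in the open set. Then
\begin{equation}\label{perc}
\begin{gathered}
\PP(B(0,r)\cap\cC=\emptyset)\le Ce^{-cr},\qquad
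\PP(r\le\operatorname{diam}(\text{cluster of }0)<\infty)\le Ce^{-cr},\\
\PP(C|x|<D(0,x)<\infty)\le Ce^{-c|x|}.
\end{gathered}
\end{equation}
See \cite{GM}, \cite[Chapters 7, 8]{G} and \cite[Theorem 1.1]{AP}. The last two references treat bond percolation; the site versions have the same proofs.

Let $\mathcal U_r(z)$ be the event that $B(z,r)$ meets an open cluster of diameter at least $r$, and that any two sites of $B(z,4r)$ whose clusters have diameter at least $r$ satisfy $D\le C_3r$. It depends only on $B(z,(C_3+5)r)$. For $C_3$ large, depending on the parameter,
\begin{equation}\label{Ur}
\PP(\mathcal U_r(z)^c)\le Ce^{-cr}.
\end{equation}
This follows from \eqref{perc}, by joining both sites to a point of $\cC$ at distance $5r$ from $z$.

Let $U_z$, $z\in\Z^d$, be i.i.d.\ and uniform on $(0,1)$. Given $p\le p'$, call $z$ \emph{open} if $U_z\le p$, \emph{closed} otherwise, and \emph{heavy} if $U_z>p'$. The use of two close parameters is borrowed from \cite{GMPT}. Let $\mathcal V_r(z)$ be the following event: every path in $B(z,4r)\setminus\{z\}$ from a neighbour of $z$ to distance $4r$ from $z$ either meets an open cluster of diameter at least $r$, or contains at least $c_1r$ distinct heavy sites.

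\begin{lemma}\label{shells}
Let $p^*\in(p_c,1]$. If $p<p^*\le p'\le1$ and $p'-p$ is small enough, there are $c_1,c,C>0$ such that $\PP(\mathcal V_r(z)^c)\le Ce^{-cr}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Take $z=0$. Let $C_3^*$ be the constant in \eqref{Ur} for the parameter $p^*$, and let $L$ be an integer. Call $i\in\Z^d$ good if $\mathcal U_L(Li)$ holds for the percolation $\{U\le p^*\}$ and no site of $B(Li,(C_3^*+5)L)$ has $p<U\le p'$. The range of dependence of this field does not depend on $L$. By taking $L$ large and then $p'-p$ small, we make $\PP(i\text{ is good})$ as close to $1$ as we wish.

Let $r$ be large and $n=\lfloor4r/L\rfloor-2$. By a union bound, with probability at least $1-Ce^{-cr}$ every self-avoiding path of $n$ steps from $0$ contains more than $n/2$ good sites other than $0$. We show that $\mathcal V_r(0)$ holds on this event.

If $i$ is good, exactly one open cluster $\mathcal K_i$ of diameter at least $L$ meets $B(Li,4L)$, and it meets $B(Li,L)$. Hence $\mathcal K_i=\mathcal K_j$ when $i,j$ are good and $\|i-j\|=1$.

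For $n/4\le k\le n/2$, let $\mathcal A_k$ be the set of sites reached from $0$ by a path with at most $k$ good sites other than $0$. It is connected, contains $\{i:|i|\le k\}$, and lies in $B(0,n-1)$. Let $\Sigma_k$ be the set of its neighbours that are joined to infinity outside $\mathcal A_k$. The sites of $\Sigma_k$ are good and belong to $\mathcal A_{k+1}$, so the sets $\Sigma_k$ are disjoint. Each has diameter at least $2k$. As the external boundary of a finite connected set, $\Sigma_k$ is connected for the adjacency $\|i-j\|=1$ \cite{T}. So all $i\in\Sigma_k$ share one cluster $\mathcal K_i$, of diameter at least $2kL-2L\ge r$.

Consider a path as in the definition of $\mathcal V_r(0)$. For each $k$ it visits a cell $Li+[0,L)^d$ with $i\in\Sigma_k$, and then moves a distance $L$ inside $B(Li,2L)$. If this stretch is open, it lies in $\mathcal K_i$ and we are done. Otherwise it contains a closed site, which is heavy because $i$ is good. A site lies in $B(Li,2L)$ for at most $5^d$ values of $i$. So if no stretch is open, the path contains at least $5^{-d}(n/4-1)\ge c_1r$ heavy sites.
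\end{proof}

Now fix $F^*\in\D_c$ and put $p^*=F^*([0,\infty))$. We choose constants in the following order.
\begin{itemize}
\item Take $p\in(p_c,p^*)$, $p'$ and $c_1$ as in Lemma \ref{shells}, with $p'>p^*$ unless $p^*=1$. Let $C_3$ be the constant in \eqref{Ur} for the parameter $p$.
\item Take $M\ge1$ with $F^*([0,M))>p$, and put $M'=M+\ln2d$.
\item Put $C_4=C_3M'+8d^2$ and $K=\max(M,2C_4/c_1)$.
\end{itemize}
Let $\mathcal N$ be the set of laws $F$ such that $F([0,M))>p$ and, if $p^*<1$, $F(K)<p'$. This is an open convex neighbourhood of $F^*$ in $\D$. Write $F^{-1}(u)=\inf\{t:F(t)\ge u\}\in[0,\infty]$. For $F\in\mathcal N$, the potential $V(z)=F^{-1}(U_z)$ satisfies
\begin{equation}\label{levels}
V\le M\ \text{ at open sites},\qquad V\ge K\ \text{ at heavy sites}.
\end{equation}
Until the end of Proposition \ref{ident}, constants may depend on $\mathcal N$.

Let $\mathcal E_r(z)$ be the event that $\mathcal U_r(z)\cap\mathcal V_r(z)$ holds when $z$ is declared closed. It depends only on $B(z,Cr)\setminus\{z\}$, and $\PP(\mathcal E_r(z)^c)\le Ce^{-cr}/(1-p)$. Let $\rho_z$ be the least integer $\rho\ge1$ such that $\mathcal E_r(z)$ holds for all $r\ge\rho$.

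\begin{lemma}\label{bypass}
Assume \eqref{levels}. If $z$ is closed and $0,y\in\cC$, then $w_z\le e^{C_4\rho_z}Z_z(\infty)$.
\end{lemma}

\begin{proof}
Let $e^z(\cdot,\cdot)$ be the survival probability with $V(z)=\infty$, so that $Z_z(\infty)=e^z(0,y)$. Let $h'(u)=e^z(u,y)$. Let $h(u)$ be $e^{-V(u)}$ times the weight of all paths from $0$ to $u$ that avoid $y$ and $z$. Then
\[
w_z=\Big(\frac1{2d}\sum_{v\sim z}h(v)\Big)\Big(\frac1{2d}\sum_{v\sim z}h'(v)\Big).
\]
For $u\in\cC$, consider the paths from a neighbour of $z$ to $u$ that avoid $z$ and meet $\cC$ only at their last step. Let $\sigma(u)$ be the infimum over these paths of the sum of $V$ along the path, $u$ excluded.

The paths counted in $h'(v)$, and the reversals of those counted in $h(v)$, start at $v$ and end in $\cC$. Cut them at their first visit to $\cC$. The hitting distribution of $\cC$ for the free walk has mass at most $1$, so
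\begin{equation}\label{cut}
w_z\le\sup_{u,u'\in\cC}e^{-\sigma(u)-\sigma(u')}h(u)h'(u').
\end{equation}
The resistance between $u$ and $z$ is at most $|u-z|$. So the free walk from $u$ visits $u$ at most $2d|u-z|$ times on average before it hits $z$, and $h(u)\le2d|u-z|\,e^z(0,u)$. Open paths avoid $z$, so $e^z(u,u')\ge e^{-M'D(u,u')}$. The triangle inequality for $-\ln e^z$ now gives
\[
h(u)h'(u')\le2d|u-z|\,e^{M'D(u,u')}Z_z(\infty).
\]
Let $r$ be the least integer $r\ge\rho_z$ such that $u,u'\in B(z,4r)$. By $\mathcal U_r(z)$ we have $D(u,u')\le C_3r$, and hence $h(u)h'(u')\le e^{C_4r}Z_z(\infty)$. If $r=\rho_z$, this is the required bound.

Suppose that $r>\rho_z$, and say $u\notin B(z,4(r-1))$. For $k\ge\rho_z$, the events $\mathcal U_k(z)$ and $\mathcal U_{k+1}(z)$ imply that a cluster of diameter at least $k$ meeting $B(z,4k)$ has diameter at least $k+1$. By induction such a cluster is infinite. So by $\mathcal V_{r-1}(z)$, every path in the definition of $\sigma(u)$ contains at least $c_1(r-1)$ heavy sites. Thus $\sigma(u)\ge Kc_1r/2\ge C_4r$, and the corresponding term in \eqref{cut} is at most $Z_z(\infty)$.
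\end{proof}

For $F,G\in\mathcal N$ and $\theta\in[0,1]$, toss an independent coin at each site. Let $V(z)=G^{-1}(U_z)$ with probability $\theta$, and $V(z)=F^{-1}(U_z)$ otherwise. This potential has law $F_\theta$ and satisfies \eqref{levels}, so we are in setting (Qu). The event $A$ does not depend on the coins.

\begin{proposition}\label{derq}
There is $\nu>0$ such that, for all $F,G\in\mathcal N\setminus\{\delta_0\}$, the function $f(\theta)=\EE[a(0,y)\mid A]$ satisfies $f\le C|y|$, the bound \eqref{derup}, and, if $F\ge G$, the bound \eqref{derlow}.
\end{proposition}

\begin{proof}
Write $D=D(0,y)$. On $A$ we have $a(0,y)\le M'D$. By \eqref{Ur}, $\PP(A,D>C_3r)\le Ce^{-cr}$ for $r\ge|y|$. Hence $f\le C|y|$.

\emph{Step 1: Russo's formula.} Fix $(U_z)$ in $A$. By dominated convergence, $a(0,y)$ is a continuous function of the coins for the product topology. Let $\underline e$ refer to the i.i.d.\ potential $\min(F^{-1}(U_z),G^{-1}(U_z))$, which is not a.s.\ zero. Changing the coin at $z$ changes $Z$ by at most $\underline e(0,z)$. So it changes $a(0,y)$ by at most $\min(M'D,\,e^{M'D}\underline e(0,z))$. By \eqref{betabounds}, $\EE\,\underline e(0,z)\le e^{-c'|z|}$ with $c'=c'(F,G)>0$. Distinguishing whether $M'D\le c'|z|/2$, we see that the expectations on $A$ of these bounds are summable in $z$.

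Russo's formula for functions of finitely many coins therefore passes to the limit. Since $F^{-1}(u)\le t$ exactly when $u\le F(t)$, it reads, by \eqref{one2},
\begin{equation}\label{russo}
f'(\theta)=\frac1{\PP(A)}\sum_z\int_0^\infty\EE\big[(\one_{\{U_z\le F(t)\}}-\one_{\{U_z\le G(t)\}})\,\tau_z(t);A\big]\,dt .
\end{equation}
The difference of indicators is independent of $\tau_z(t)$ and $A_z^\pm$. It is nonzero with probability $|F(t)-G(t)|$, and then has the sign of $F(t)-G(t)$.

\emph{Step 2: upper bound.} For $t<M$ we use $A\subset A_z^+$, $\tau_z(t)\le\tau_z(0)$ and \eqref{infup}. This part of \eqref{russo} satisfies \eqref{derup} for any fixed $\nu$.

For $t\ge M$, both $F(t)$ and $G(t)$ exceed $p$. So only closed $z$ contribute, and $A$ may be replaced by $A_z^-$. On this event Lemma \ref{bypass} gives $v:=w_z/Z_z(\infty)\le e^{C_4\rho_z}$. Also $1\le g_z(t)\le2$, since $t\ge1$. By \eqref{one1} and \eqref{one2},
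\[
q_z(t)\le2ve^{-t},\qquad q_z(M)\ge\frac{ve^{-M}}{1+ve^{-M}}\ge\tfrac12ve^{-M-C_4\rho_z}.
\]
Together with $q_z(t)\le q_z(M)$, this yields
\[
\tau_z(t)\le Cq_z(M)\min(1,e^{C_4\rho_z-t})\le Cq_z(M)\,\Theta_z,\qquad \Theta_z=e^{-t/2}+\one_{\{\rho_z>t/(2C_4)\}} .
\]
None of $q_z(M)$, $\Theta_z$, $A_z^-$ depends on the site $z$, and $q_z(M)\le q_z$ when $z$ is open. Hence
\[
\EE[\tau_z(t);A_z^-]\le Cp^{-1}\,\EE[q_z\Theta_z;A].
\]
If $\rho_z=r+1\ge2$, then $\mathcal E_r(z)$ fails. Apply Lemma \ref{animal} to the indicators of the events $\mathcal E_r(z)^c$, and sum over $r$. We get $\av{\sum_zq_z\Theta_z}\le Ce^{-\nu t}\av R$ for some $\nu>0$. Since $R\le J$, Lemma \ref{entropy} completes the proof of \eqref{derup}.

\emph{Step 3: lower bound.} Let $F\ge G$. In \eqref{russo} we use $A\supset A_z^-$ and
\[
\tau_z(t)\ge\frac{e^{-t}w_z}{Z_z(0)}=\frac{e^{-t}q_z(0)}{\Gamma_z}.
\]
Since $q_z(0)\ge q_z$ and $q_z/\Gamma_z\le1$, we obtain
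\[
f'(\theta)\ge\Delta_1(F,G)\Big(\Av{\sum_z\frac{q_z}{\Gamma_z}}-\sum_z\frac{\PP(A\setminus A_z^-)}{\PP(A)}\Big).
\]
On $A\setminus A_z^-$, either $z=0$, or closing $z$ leaves $0$ or $y$ in a finite cluster adjacent to $z$. By \eqref{perc}, the last sum is bounded uniformly in $y$. Now \eqref{inflow} gives \eqref{derlow}.
\end{proof}

\begin{proposition}\label{ident}
Let $F\in\mathcal N\setminus\{\delta_0\}$, $V(z)=F^{-1}(U_z)$, $x\in\Z^d\setminus\{0\}$ and $A_n=\{0,nx\in\cC\}$. The limit \eqref{defalpha} satisfies $\beta_F(x)\le\alpha_F(x)\le C|x|$, and
\begin{equation}\label{L1}
\EE\big[\,|a(0,nx)/n-\alpha_F(x)|\ \big|\ A_n\big]\to0 .
\end{equation}
For every $F\in\D_c$, $a(0,nx)/n\to\alpha_F(x)$ in probability on the event that $0$ and $nx$ lie in the infinite cluster of $\{V<\infty\}$.
\end{proposition}

\begin{proof}
Let $a_N\le a$ be the cost for the potential $\min(V,N)$. For $N>K$ we have $F_{\wedge N}\in\mathcal N$ and $\Delta_\nu(F,F_{\wedge N})\le e^{-\nu N}/\nu$. On the segment between these two laws $m\ge m(F)/2$, so $\psi$ is bounded below. By Proposition \ref{derq},
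\[
\EE[a(0,nx)-a_N(0,nx)\mid A_n]\le C(F)\,e^{-\nu N}n|x|,\qquad \EE[a(0,nx)\mid A_n]\le Cn|x| .
\]
Since $\PP(A_n)\ge c$, Theorem A gives \eqref{L1} for $a_N$ and $F_{\wedge N}$. Letting $N\to\infty$, we get $\alpha_F(x)\le C|x|$ and \eqref{L1}. By Jensen's inequality, $b(0,nx)\le\EE[a(0,nx)\mid A_n]-\ln\PP(A_n)$, so $\beta_F\le\alpha_F$.

For the last statement, which is clear for $\delta_0$, take $F^*=F$. The parameter $p$ may be chosen arbitrarily close to $p^*$, and the percolation probability is continuous on $(p_c,1]$. So the probability that a given site lies in the infinite cluster of $\{V<\infty\}$ but not in $\cC$ can be made arbitrarily small.
\end{proof}

\begin{corollary}\label{cor}
Let $\lambda$ be $\alpha$ on $\D(p,M)$, or $\beta$ on $\D(\varepsilon)$. There are $c,C,\nu>0$, with $\nu=1$ for $\beta$, such that for all $F,G\ne\delta_0$ in the class and all $x\ne0$ we have $0<\lambda_F(x)\le C|x|$ and
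\begin{equation}\label{loglip}
|\ln\lambda_F(x)-\ln\lambda_G(x)|\le C\Delta_\nu(F,G)\max_\theta\psi(F_\theta)^{-1}.
\end{equation}
If $F\ge G$, then also
\begin{equation}\label{sqlow}
\lambda_G(x)^2-\lambda_F(x)^2\ge c|x|^2\Delta_1(F,G)\min_\theta\gamma(F_\theta)^{-2}.
\end{equation}
\end{corollary}

\begin{proof}
By homogeneity and continuity it suffices to treat $x\in\Z^d$. Take $y=nx$. Integrate \eqref{derup} as a bound on $(\ln(f+1))'$, and \eqref{derlow} as a bound on $(f^2)'$, using $f\le C|y|$. Then let $n\to\infty$. By Theorem B and Proposition \ref{ident}, this proves the result for $\beta$, and for $\alpha$ when $F$ and $G$ lie in one neighbourhood $\mathcal N$.

The compact set $\D(p,M)$ is covered by finitely many such neighbourhoods; we take the worst of their constants. Cut the segment from $F$ to $G$ into pieces, each contained in one neighbourhood. Since $\Delta_\nu(F_\theta,F_{\theta'})=|\theta-\theta'|\Delta_\nu(F,G)$, the bounds for the pieces add up.
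\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmsize}.}
Let $F\neq\delta_0$. Theorem \ref{thmtime} in setting (An), with $y=nx$ and $n\to\infty$, gives $\beta_F(x)^2\ge c\psi|x|^2$. Since $\alpha_F\ge\beta_F$ and $\D(p,M)\subset\D(pe^{-M})$, the lower bounds follow.

If $m\ge m_0>0$, the upper bounds follow from $\lambda_F(x)\le C|x|$ and \eqref{mgp}. Choose $m_0=m_0(d)$ so small that $m<m_0$ implies $F\in\D(\frac{1+p_c}2,1)$. It remains to prove that $\alpha_F(e_1)\le C\sqrt\psi$ when $m<m_0$, because $\beta_F(x)\le\alpha_F(x)\le|x|\alpha_F(e_1)$. Below, $m,\gamma,\psi$ always refer to $F$.

\emph{Step 1: truncation.} We have $\Delta_\nu(F,F_{\wedge\gamma})\le Ce^{-\nu\gamma}m$. On the segment between these two laws, $m(F_\theta)\ge m/2$, so $\gamma(F_\theta)\le2\gamma$ and $\psi(F_\theta)\ge m/(4\gamma)$. Since $\gamma e^{-\nu\gamma}$ is bounded, \eqref{loglip} gives $\alpha_F\le C\alpha_{F_{\wedge\gamma}}$. From now on $V$ has law $F_{\wedge\gamma}$.

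\emph{Step 2: an energy identity.} We use a discrete form of Moser's logarithmic Caccioppoli estimate. Let $h(u)=e(u,y)$, and put $\xi=\ln(h(v)/h(u))$ on the edge from $u$ to $v$. Then $|\xi|\le\gamma+\ln2d$. For $u\ne y$ we have $\sum_{v\sim u}(h(v)/h(u)-1)=2d(e^{V(u)}-1)$. Multiply by $\varphi(u)^2$, where $\varphi$ has finite support and $\varphi(y)=0$, and sum over $u$. This gives
\begin{equation}\label{cacc}
\sum_{\text{edges }uv}\big(\varphi(u)e^{\xi/2}-\varphi(v)e^{-\xi/2}\big)^2=\sum_{\text{edges}}(\nabla\varphi)^2+2d\sum_u(e^{V(u)}-1)\varphi(u)^2 .
\end{equation}
An edge with $\varphi=1$ at both ends contributes at least $\xi^2$ to the left side.

\emph{Step 3: the test function.} Call $v$ an obstacle if $V(v)>1/\gamma$. This has probability at most $\gamma\psi$. For $d\ge3$ there are no obstacles, and we put $\varphi_0=1$. For $d=2$, put
\[
\varrho=m^{-1/8},\qquad \chi(u)=\min\Big(1,\frac{\ln(1+\|u\|)}{\ln(1+\varrho)}\Big),\qquad \varphi_0(u)=\inf_{v\text{ obstacle}}\chi(u-v),
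\]
with $\varphi_0=1$ if there is no obstacle. We have $\sum_{\text{edges}}(\nabla\chi)^2\le C/\gamma$, and $(\nabla\varphi_0)^2\le\sum_{v\text{ obstacle}}(\nabla\chi(\cdot-v))^2$. So in every dimension $\EE(\nabla\varphi_0)^2\le C\psi$ on each edge. Since $\varphi_0$ vanishes at obstacles, $\EE[(e^{V(u)}-1)\varphi_0(u)^2]\le2\psi$.

Let $k=\lceil\psi^{-1/2}\rceil$, $n>k$, $y=3ne_1$ and $\mathcal T=\Z^d\cap([0,n]\times[-k,k]^{d-1})$. Take $\varphi(u)=\varphi_0(u)\,(1-\operatorname{dist}(u,\mathcal T)/k)_+$. The right side of \eqref{cacc} then has mean at most $C\psi|\mathcal T|$. By the Cauchy--Schwarz inequality, the edges of $\mathcal T$ with $\varphi=1$ at both ends contribute at most $C\sqrt\psi\,|\mathcal T|$ to $\EE\sum|\xi|$.

Other edges of $\mathcal T$ occur only for $d=2$. A given edge is of that kind with probability at most $C\varrho^2\gamma\psi$. By \eqref{mgp}, their contribution is at most
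\[
C\gamma^2m^{-1/4}\psi\,|\mathcal T|\le C\gamma^2m^{1/4}\sqrt\psi\,|\mathcal T|\le C\sqrt\psi\,|\mathcal T| .
\]
Along the line from $u$ to $u+ne_1$ in $\mathcal T$, the sum of $\xi$ is $a(u,y)-a(u+ne_1,y)$. By Theorem A, its mean is $n\,\alpha_{F_{\wedge\gamma}}(e_1)+o(n)$. Summing over the $(2k+1)^{d-1}$ lines and letting $n\to\infty$, we get $\alpha_{F_{\wedge\gamma}}(e_1)\le C\sqrt\psi$.\qed

\medskip
\noindent\textbf{Proof of Theorems \ref{thmq} and \ref{thma}.}
Let $F\ne G$ belong to the class, and let $x\neq0$. For $0<\theta<1$ we have $F_\theta\ne\delta_0$, and $\psi(F_\theta)$ is positive and continuous in $\theta$. By \eqref{loglip}, $\theta\mapsto\lambda_{F_\theta}(x)$ is locally Lipschitz on $(0,1)$. For almost every $\theta$, \eqref{loglip} and Theorem \ref{thmsize} give
\[
\Big|\frac d{d\theta}\lambda_{F_\theta}(x)^2\Big|\le C\Delta_\nu(F,G)\,\frac{\lambda_{F_\theta}(x)^2}{\psi(F_\theta)}\le C|x|^2\Delta_\nu(F,G).
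\]
The function is continuous at the endpoints: by Theorem \ref{thmsize} if the endpoint is $\delta_0$, and by \eqref{loglip} otherwise. Integrating over $\theta$ proves both inequalities.

Every $F\in\D_c$ has a neighbourhood contained in some $\D(p,M)$ with $p>p_c$. Every $F\ne\delta_\infty$ has a neighbourhood contained in some $\D(\varepsilon)$. This gives the continuity statements, except for $\beta$ at $\delta_\infty$, where we use the lower bound in \eqref{betabounds}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmlow}.}
For $\theta\ge\frac12$ we have $m(F_\theta)\ge m(G)/2$, and hence $\gamma(F_\theta)\le2\gamma(G)$. Apply \eqref{sqlow} to $F_{1/2}$ and $G$, and use $\lambda_F\le\lambda_{F_{1/2}}$.\qed

\end{document}
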